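\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Optimal lower bounds]{Optimal lower bounds for sums of products of fractional parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear forms, fractional part, difference set, Littlewood conjecture}

\begin{abstract}
We sharpen the lower bounds of L\^e and Vaaler for sums over difference sets of products of $M$ reciprocals of fractional parts. We find the best possible leading term, and show that it is followed by a term containing an iterated logarithm. The second term is also best possible for truncated sums over large sets, and for all the sums when $M\le 2$. To improve it for $M=3$ would be to prove the Littlewood conjecture. For one linear form we determine a third term, and the optimal constant for sums over boxes.
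\end{abstract}

\maketitle

\section{Introduction}

Our subject is the least possible size of a sum of products of reciprocals of fractional parts. Let $\T=\R/\Z$, and let $\|x\|$ be the distance from $x$ to $\Z$. Given $\infty\ge L_1\ge\dots\ge L_M\ge 3$, define functions on $\T^M$ by
\[
F_L(x)=\prod_{m=1}^M\min\bigl\{L_m,(2\|x_m\|)^{-1}\bigr\}
\quad\text{and}\quad
F(x)=\prod_{m=1}^M(2\|x_m\|)^{-1}.
\]
Let $A$ be an $M\times N$ matrix with entries in $\T$, and let $Y\subseteq\Z^N$ be a set of $K\ge3$ points. We study the sum
\[
S_L(A,Y)=\sum_{\xi\in Y-Y,\ \xi\ne0}F_L(A\xi),
\]
in which each difference is counted once. When every $L_m$ is infinite we omit the subscript $L$.

For integers $L_m$, L\^e and Vaaler \cite[Theorem 1.1 and Corollary 1.2]{LV} proved that
\begin{equation}\label{LV1}
S_L(A,Y)\ge K\prod_{m=1}^M\log(L_m+1)-\prod_{m=1}^M L_m,
\end{equation}
and they deduced that
\begin{equation}\label{LV2}
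S(A,Y)\ge M^{-M}K(\log K)^M-K.
\end{equation}
For $M=1$ and boxes $Y$, Beresnevich, Haynes and Velani \cite[Theorem 1.3]{BHV} improved the term of order $K$ by means of Minkowski's theorem, and remarked that their argument extends to products. Other work on these sums, such as \cite{Fr1,Fr2,Wi}, has dealt mainly with upper bounds under Diophantine hypotheses on $A$.

To state our inequality, write $|t|=t_1+\dots+t_M$, and for $h\ge0$ put
\[
\Omega(h)=\{t\in\R^M: 0\le t_m\le\log L_m\text{ for each }m,\ |t|\le h\}.
\]
Let $V(h)$ be the volume of $\Omega(h)$, and let $V_m(h)$ be the $(M-1)$-dimensional volume of its face $t_m=0$. We set
\[
\kappa=\log K,\qquad \lambda_m=\min\{\log L_m,\kappa\},\qquad W=\lambda_1\cdots\lambda_{M-1},
\]
and abbreviate $\Omega(\kappa)$, $V(\kappa)$, $V_m(\kappa)$ to $\Omega$, $V$, $V_m$. If $M=1$ then $V_1=W=1$. Constants $C_M$, and implied constants, depend only on $M$ unless we indicate otherwise.

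\begin{theorem}\label{main}
For every $N$, every matrix $A$, and every set $Y\subseteq\Z^N$ of $K\ge3$ points, we have
\begin{equation}\label{main1}
S_L(A,Y)\ge K\bigl(V+V_1\log\lambda_1-C_MW\bigr).
\end{equation}
\end{theorem}

No relation between $K$ and $L$ is assumed. The second term dominates the third when $\lambda_M$ is large compared with $\lambda_1/\log\lambda_1$, for instance when the $\lambda_m$ are equal and large. If all $L_m$ are infinite then $\Omega$ is a simplex, and we get the following bound.

\begin{corollary}\label{cor}
Under the same hypotheses,
\[
S(A,Y)\ge\frac{K(\log K)^M}{M!}+\frac{K(\log K)^{M-1}}{(M-1)!}\bigl(\log\log K-C_M\bigr).
\]
\end{corollary}

If the second term is dropped, then (\ref{LV1}) and (\ref{LV2}) can be improved with no unspecified constant.

\begin{theorem}\label{explicit}
We always have $S(A,Y)\ge K(\log K)^M/M!$. If the $L_m$ are finite, then
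\[
S_L(A,Y)\ge K\prod_{m=1}^M\bigl(\tfrac12+\log L_m\bigr)-\prod_{m=1}^M\bigl(L_m-\tfrac12\bigr).
\]
\end{theorem}

The leading term comes from the positivity argument of \cite{LV}, which is based on ideas of Montgomery \cite[Chapter 5]{Mo}. We apply it to each scale separately. That argument would work equally well in a group with torsion, whereas the second term depends on an ordering of $\Z^N$.

The mechanism is roughly as follows. If the points $Ay$ are well distributed, then the images of the largest elements of $Y$ are surrounded by images of smaller elements, and this doubles the number of differences at certain scales. The doubling is avoided at scales below $\ep$ if the points leave a gap of width $\ep$, but the gap raises their density elsewhere. The two losses are proportional to $\log(1/\ep)$ and $\ep\lambda_1$, and the sum of these exceeds $\log\lambda_1$.

\section{Optimality of the lower bound}

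Let $\cS_L(K)$ be the infimum of $S_L(A,Y)$ over all $N$, all $A$, and all $Y$ with $|Y|=K$. Our upper bounds for it use only intervals in $\Z$. The matrices that we construct depend on $K$.

\begin{theorem}\label{upper}
Let $N=1$ and $Y=\{0,1,\dots,K-1\}$, where $K\ge3$. There is a matrix $A$ such that
\begin{equation}\label{upper1}
S_L(A,Y)\le K\bigl(V+(M+1)V_1\log\lambda_1+C_MW\bigr).
\end{equation}
The factor $M+1$ can be replaced by $1$, so that
\begin{equation}\label{upper2}
\cS_L(K)=K\bigl(V+V_1\log\lambda_1+O(W)\bigr),
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $L_1L_2\cdots L_M\le K$;
\item[(ii)] $M\le2$;
\item[(iii)] $M\ge3$, and there exist $\beta_2,\dots,\beta_M$ in $\T$ with
\begin{equation}\label{little}
\inf_{k\ge1}k\|k\beta_2\|\cdots\|k\beta_M\|>0.
\end{equation}
\end{itemize}
\end{theorem}

In particular $\cS_L(K)\sim KV$ whenever $K$ and $L_M$ tend to infinity. Inserting the values of $V$ and $V_1$ for a cube and for a simplex gives two special cases.

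\begin{corollary}\label{cor2}
If $L_1=\dots=L_M$ and $L_1^M\le K$, then
\[
\cS_L(K)=K(\log L_1)^M+K(\log L_1)^{M-1}\bigl(\log\log L_1+O(1)\bigr).
\]
For the sums without truncation we have
\[
\cS(K)=\frac{K(\log K)^M}{M!}+\frac{K(\log K)^{M-1}}{(M-1)!}\bigl(\vartheta\log\log K+O(1)\bigr),
\]
where $1\le\vartheta=\vartheta(M,K)\le M+1$, and $\vartheta=1$ if $M\le2$.
\end{corollary}

We have not determined $\vartheta$ for $M\ge3$. When $M=3$, condition (\ref{little}) says that $(\beta_2,\beta_3)$ is a counterexample to the Littlewood conjecture. So in that case, replacing $-C_M$ in Corollary \ref{cor} by any function that tends to infinity would prove the conjecture.

For $M=1$ and an interval $Y$ we have the classical sum $\sum\|k\alpha\|^{-1}$. Estimates in terms of the continued fraction of $\alpha$ are given in \cite{BHV,Bo,Kr,Ve}. For example, Borda \cite{Bo} showed that the sum over $k\le K$ is $2K\log K+O_\alpha(K)$ if $\alpha$ is badly approximable. The bound valid for all $\alpha$ in \cite[Section 1.2.3]{BHV} is $K\log K+K\log(e/2)+2$. We find the minimum to within $o(K)$.

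\begin{theorem}\label{one}
Let $M=1$, and let $\gamma$ be Euler's constant. Both $\cS(K)$ and $\min_\alpha\sum_{k=1}^{K-1}\|k\alpha\|^{-1}$ have the form
\[
K\log K+K\log\log K+(1+\gamma-\log4)K+O\Bigl(\frac{K\log\log K}{\log K}\Bigr).
\]
\end{theorem}

For one linear form summed over a box of higher dimension, the optimal leading constant depends on the shape of the box.

\begin{theorem}\label{box}
Let $N$ be fixed, let $K_1\ge\dots\ge K_N$ be positive integers, and let $X=\{\xi\in\Z^N:|\xi_n|\le K_n\text{ for each }n\}$. Then, as $K_N\to\infty$,
\[
\inf_{\alpha\in\R^N}\ \sum_{\xi\in X,\ \xi\ne0}\frac1{2\|\alpha\cdot\xi\|}
=\bigl(1+o(1)\bigr)K_1\cdots K_N\sum_{j=1}^N2^{j-1}\log K_j.
\]
\end{theorem}

The lower bounds of \cite{LV} and \cite{BHV} have $1$ in place of $2^{j-1}$. For cubes the gain is a factor $(2^N-1)/N$.

\section{Integrals of triangular kernels}

We write $\mu$ for the Haar probability measure on a torus of any dimension, and $e(x)=e^{2\pi ix}$. Let $\Lambda(x)=\max\{0,1-|x|\}$, so that $\widehat\Lambda(x)=(\sin\pi x)^2/(\pi x)^2$. For $s\ge0$ let $\psi_s$ be $e^s$ times the characteristic function of the arc $\|x\|\le\frac12e^{-s}$ in $\T$, and put
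\[
\p_s(x)=\psi_s*\psi_s(x)=e^s\Lambda(e^s\|x\|)+e^s\Lambda\bigl(e^s(1-\|x\|)\bigr).
\]
Then $\p_0=1$, $0\le\p_s(x)\le\p_s(0)=e^s$, and $\p_s(x)=0$ if $\|x\|\ge e^{-s}$. The Fourier coefficients are $\widehat\p_s(\ell)=\widehat\Lambda(e^{-s}\ell)$. The first lemma uses the familiar device, found in P\'olya's criterion for characteristic functions, of writing a convex function as an integral of triangles.

\begin{lemma}\label{kernel}
If $1\le L\le\infty$ and $x\in\T$, then
\[
\tfrac12+\int_0^{\log L}\p_s(x)\,ds\le\min\bigl\{L,(2\|x\|)^{-1}\bigr\}\le1+\int_0^{\log2L}\p_s(x)\,ds.
\]
\end{lemma}

\begin{proof}
For $0\le u\le1$ we have
\begin{equation}\label{tent}
\int_0^\infty e^s\Lambda(e^su)\,ds=\frac1{2u}-1+\frac u2,
\end{equation}
and hence
\begin{equation}\label{tent2}
\int_0^\infty\p_s(x)\,ds=\frac1{2\|x\|}-\Bigl(\frac32-\frac1{2(1-\|x\|)}\Bigr).
\end{equation}
The quantity in parentheses lies in $[\frac12,1]$. Together with $\p_s\le e^s$, this gives the left hand inequality. It also gives the right hand inequality when $\|x\|\ge1/(2L)$, for then $\p_s(x)=0$ if $s\ge\log2L$. When $\|x\|<1/(2L)$ we use $\p_s(x)\ge e^s\Lambda(e^s/(2L))$ and (\ref{tent}).
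\end{proof}

\begin{lemma}\label{mono}
Let $J\subseteq[s,\infty)$ be a bounded interval of length $|J|\ge1$. Then for all integers $\ell$,
\[
\widehat\p_s(\ell)\ll\frac1{|J|}\int_J\widehat\p_\sigma(\ell)\,d\sigma.
\]
\end{lemma}

\begin{proof}
The function $x\mapsto\int_0^1\widehat\Lambda(e^{-\sigma}x)\,d\sigma$ is continuous and positive, and has order $x^{-2}$ as $|x|\to\infty$. It is therefore $\gg\min\{1,x^{-2}\}$. So the integral of $\widehat\p_\sigma(\ell)$ over any unit interval in $J$ is $\gg\min\{1,e^{2s}\ell^{-2}\}\ge\widehat\p_s(\ell)$. Finally, $J$ contains at least $|J|/2$ nonoverlapping unit intervals.
\end{proof}

For a vector $t$ with nonnegative coordinates we write $\psi_t(x)=\prod\psi_{t_m}(x_m)$ and $\p_t(x)=\prod\p_{t_m}(x_m)$. For $a>0$ let $\omega_a$ be the product measure each of whose factors is Lebesgue measure on $[0,\infty)$ plus a mass $a$ at $0$. Since $\p_0=1$, Lemma \ref{kernel} gives
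\begin{equation}\label{sandwich}
\int_{\prod[0,\log L_m]}\p_t(x)\,d\omega_{1/2}(t)\le F_L(x)\le\int_{\prod[0,\log2L_m]}\p_t(x)\,d\omega_1(t).
\end{equation}

\section{Inequalities for difference sets}

In this section $A$ and $Y$ are fixed. For $t\in[0,\infty)^M$ and $E\subseteq Y$ we define
\[
u_t^E(x)=\frac1K\sum_{y\in E}\psi_t(x-Ay),\qquad w_t=u_t^Y-1,
\]
and
\[
\Delta(t)=\frac1K\sum_{\xi\in Y-Y}\p_t(A\xi)-1.
\]
The last sum includes $\xi=0$. We write $\|\cdot\|_2$ for the norm in $L^2(\T^M,\mu)$.

\begin{lemma}\label{energy}
We have $\|w_t\|_2^2\le\Delta(t)$, and so $\Delta(t)\ge0$. If $J$ is a product of bounded intervals $J_m\subseteq[t_m,\infty)$ of length at least $1$, then
\[
\|w_t\|_2^2\ll\frac1{\Vol J}\int_J\Delta(\tau)\,d\tau.
\]
\end{lemma}

\begin{proof}
A difference has at most $K$ representations, so
\[
1+\|w_t\|_2^2=\|u_t^Y\|_2^2=K^{-2}\sum_{y,y'\in Y}\p_t\bigl(A(y-y')\bigr)\le1+\Delta(t).
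\]
The second assertion follows from the first, Lemma \ref{mono}, and Parseval's identity
\[
\|w_t\|_2^2=\sum_{\ell\ne0}\widehat\p_t(\ell)\Bigl|\frac1K\sum_{y\in Y}e(\ell\cdot Ay)\Bigr|^2.\qedhere
\]
\end{proof}

Order $\Z^N$ lexicographically. In the next three lemmas $E$ consists of the $\eta K$ largest elements of $Y$, where $0<\eta\le1$. We begin with a weighted form of the usual proof that $|Y-Y|\ge2|Y|-1$.

\begin{lemma}\label{top}
For each $y\in E$ and each $t$ we have
\[
1+\Delta(t)\ge2\int\psi_t(x-Ay)\bigl(1+w_t(x)-u_t^E(x)\bigr)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
The right hand side is $2K^{-1}\sum_{y'\in Y\setminus E}\p_t(A(y-y'))$. The differences $y-y'$ in this sum are distinct and positive in the ordering, and their negatives also belong to $Y-Y$. As $\p_t$ is even and nonnegative, the lemma follows.
\end{proof}

Let $\pi_m:\T^M\to\T^{M-1}$ be the projection that omits the $m$th coordinate. We call its fibres \emph{$m$-circles}. The inequality of Loomis and Whitney \cite{LW} states that
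\begin{equation}\label{LW}
\mu(Z)^{M-1}\le\prod_{m=1}^M\mu(\pi_mZ)
\end{equation}
for nonempty compact sets $Z\subseteq\T^M$. It is trivial for $M=1$.

Given $r\in[0,\infty)^M$, let $D$ be the support of $\psi_r$. The $j$-fold sumset $jD$ has measure at most $j^M\mu(D)$. We write $AE=\{Ay:y\in E\}$.

\begin{lemma}\label{circles}
Suppose that $\Delta(r)\le\frac14$ and $\|w_r\|_2^2\le\eta$. Then there are subsets $E_m\subseteq E$ and numbers $0<b_m\le1$, for $1\le m\le M$, such that
\[
|E_m|\ge\frac{|E|}{2M},\qquad b_1b_2\cdots b_M\ll\eta,
\]
and for each $y\in E_m$ the $m$-circle through $Ay$ meets $AE+2D$ in a set of length at most $b_m$.
\end{lemma}

\begin{proof}
Let $y\in E$. By Lemma \ref{top} the mean of $u_r^E-w_r$ over $Ay+D$ is at least $\frac38$. Since $-w\le\frac18+2w^2$ for all real $w$, we get
\[
\int_{Ay+D}\bigl(u_r^E+2w_r^2\bigr)\,d\mu\ge\tfrac14\mu(D).
\]
The integral of the same function over $\T^M$ is at most $3\eta$. So a maximal disjoint family of sets $Ay+D$ with $y\in E$ has at most $12\eta/\mu(D)$ members. The corresponding sets $Ay+5D$ cover $Z=AE+3D$, and therefore $\mu(Z)\le12\cdot5^M\eta$.

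Let $f_m(y)>0$ be the length of the intersection of $AE+2D$ with the $m$-circle through $Ay$. Let $b_m$ be the least number for which
\[
E_m=\{y\in E:f_m(y)\le b_m\}
\]
has at least $|E|/(2M)$ elements. By minimality, the set $E^*$ of those $y\in E$ with $f_m(y)\ge b_m$ for every $m$ has at least $|E|/2$ elements. Put $Z^*=AE^*+D$. Then
\[
\tfrac12\eta\le\int_{Z^*}u_r^Y\,d\mu\le\mu(Z^*)+\bigl(\eta\,\mu(Z^*)\bigr)^{1/2},
\]
whence $\mu(Z^*)\ge\eta/8$. An $m$-circle that meets $Z^*$ meets $Z$ in a set of length at least $b_m$. Thus $\mu(\pi_mZ^*)\le\mu(Z)/b_m$, and (\ref{LW}) yields
\[
b_1\cdots b_M\le\mu(Z)^M\mu(Z^*)^{1-M}\ll\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{gain}
Keep the hypotheses and notation of Lemma \ref{circles}, and fix $m$. Let $\tau$ satisfy $\tau_m=r_m$, and $\tau_j\ge r_j$ for $j\ne m$. Let $t$ be obtained from $\tau$ by changing the $m$th coordinate to $s\ge0$. If $B\ge1$, and $\|w_t\|_2^2$ and $\|w_\tau\|_2^2$ are both at most $B\eta$, then
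\[
\Delta(t)\ge1-20MB\,(b_me^s)^{1/2}.
\]
\end{lemma}

\begin{proof}
As $\Delta\ge0$, we may suppose that $b_me^s\le1$. From $0\le u_\tau^E\le1+w_\tau$ we get $\|u_\tau^E\|_2^2\le\eta+\|u_\tau^E\|_2\|w_\tau\|_2$, and hence $\|u_\tau^E\|_2^2\le3B\eta$.

Write a point of $\T^M$ as $(x,z)$, where $x$ is its $m$th coordinate and $z$ is its image under $\pi_m$. Put
\[
g(z)=\int_\T u_t^E(x,z)\,dx=\int_\T u_\tau^E(x,z)\,dx,
\]
and note that $u_t^E(x,z)\le e^sg(z)$. Let $P=\pi_m(AE_m+D)$. The function $u_\tau^E$ vanishes outside $AE+D$. If $z\in P$, then the $m$-circle above $z$ meets $AE+D$ in a set of length at most $b_m$, by Lemma \ref{circles}. So Cauchy's inequality gives
\[
g(z)^2\le b_m\int_\T u_\tau^E(x,z)^2\,dx\qquad(z\in P).
\]
The function $v=u_t^{E_m}$ satisfies $0\le v\le u_t^E$, and vanishes unless $z\in P$. Therefore
\[
\|v\|_2^2\le\int v\,u_t^E\,d\mu\le e^s\int_Pg(z)^2\,dz\le3B\eta\,b_me^s.
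\]
Now average the inequality of Lemma \ref{top} over $y\in E_m$. Since $K/|E_m|\le2M/\eta$, we obtain
\[
1+\Delta(t)\ge2-\frac{4M}\eta\Bigl(\|v\|_2\|w_t\|_2+\int v\,u_t^E\,d\mu\Bigr)\ge2-20MB\,(b_me^s)^{1/2}.\qedhere
\]
\end{proof}

When $M=1$ there is a more precise argument. Suppose that the points $Ay$ are distinct, since otherwise $S(A,Y)=\infty$. List their preimages in $\R$ as an increasing sequence $(x_i)_{i\in\Z}$, so that $x_{i+K}=x_i+1$, and put $\delta_k=\min_i(x_{i+k}-x_i)$ for $k\ge0$. Then
\begin{equation}\label{super}
\delta_k\le k/K\quad\text{and}\quad\delta_{j+k}\ge\delta_j+\delta_k.
\end{equation}
Let $d_1\le d_2\le\cdots$ be the numbers $\|A\xi\|$, where $\xi$ runs over the positive elements of $Y-Y$. There are at least $K-1$ of them, and $S(A,Y)=\sum_k1/d_k$.

\begin{lemma}\label{arcs}
For $1\le k\le K-1$ we have $d_k\le\delta_k$ and $2d_k\le1-\delta_{K-1-k}$.
\end{lemma}

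\begin{proof}
Some closed arc of length $\delta_k$ contains the images of $k+1$ elements of $Y$. Subtracting the others from the largest of these gives $k$ positive differences with $\|A\xi\|\le\delta_k$.

Next let $y$ be the largest element of $Y$. At most $k-1$ other elements $y'$ satisfy $\|A(y-y')\|<d_k$. So the closed arc $\|x-Ay\|\ge d_k$, which has length $1-2d_k$, contains at least $K-k$ of the points.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{explicit}}

Summing the left hand inequality of (\ref{sandwich}) over the nonzero differences, we get
\begin{equation}\label{start}
S_L(A,Y)\ge\int_{\prod[0,\log L_m]}\bigl(K+K\Delta(t)-e^{|t|}\bigr)\,d\omega_{1/2}(t).
\end{equation}
The integrand is nonnegative, so we are free to shrink the domain or the measure.

The second assertion of Theorem \ref{explicit} is immediate from $\Delta\ge0$. If all $L_m$ are infinite and $M\ge2$, then
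\begin{align*}
S(A,Y)&\ge\int_\Omega(K-e^{|t|})\,d\omega_{1/2}(t)=\int_0^\kappa e^h\,\omega_{1/2}\bigl(\Omega(h)\bigr)\,dh\\
&\ge\int_0^\kappa e^h\Bigl(\frac{h^M}{M!}+\frac{h^{M-1}}{(M-1)!}\Bigr)\,dh=\frac{K\kappa^M}{M!}.
\end{align*}
If $M=1$, then Lemma \ref{arcs} and (\ref{super}) give $S(A,Y)\ge\sum_{k<K}K/k\ge K\kappa$. This proves Theorem \ref{explicit}.

We turn to Theorem \ref{main}. Write $\lambda=\lambda_1$ and $\Pi=\lambda_1\cdots\lambda_M$. The set $\Omega$ is convex, and
\begin{equation}\label{shape}
\prod_{j=1}^M[0,\lambda_j/M]\subseteq\Omega\subseteq\prod_{j=1}^M[0,\lambda_j],\qquad V_1\le V_m\le\Pi/\lambda_m\le W.
\end{equation}
Integrating first in $t_1$ shows that $\int_\Omega e^{|t|}\,dt\le KV_1$. By (\ref{start}) it is therefore enough to prove that
\begin{equation}\label{goal}
\int_\Omega\Delta(t)\,dt\ge V_1\log\lambda-O(W).
\end{equation}
We may assume that $\lambda$ is large in terms of $M$ and that $\lambda_M\ge\lambda/\log\lambda$, for otherwise $V_1\log\lambda\ll W$. We may also assume that the integral in (\ref{goal}) is at most $V_1\log\lambda$.

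Put $\theta=\lambda^{-1/(2M)}$. Then $4M\theta<1$, and $\theta\lambda_m>\log\lambda>1$ for every $m$. Let
\[
R_0=\{t\in\Omega:t_m\ge\theta\lambda_m\text{ for every }m\},\qquad G=\int_{R_0}\Delta(t)\,dt.
\]
By our assumption $G\le\Pi\lambda^{-1}\log\lambda$. Suppose that $2M\theta\le\rho\le1$ and $t\in(1-\rho)\Omega$. By convexity and (\ref{shape}), the box
\[
t+\prod_{m=1}^M\Bigl[\frac{\rho\lambda_m}{2M},\frac{\rho\lambda_m}M\Bigr]
\]
lies in $R_0$. Hence Lemma \ref{energy} provides a constant $C=C(M)\ge1$ such that
\begin{equation}\label{wbound}
\|w_t\|_2^2\le C\rho^{-M}G/\Pi\qquad\text{for }t\in(1-\rho)\Omega,\ \ 2M\theta\le\rho\le1.
\end{equation}

Let $\eta$ be the least multiple of $1/K$ which is at least $\lambda^{-1}+2^MCG/\Pi$. As $K\ge\lambda$ and $\Pi\ge\lambda V_1$, we have
\begin{equation}\label{eta}
\lambda^{-1}\le\eta\le2^MC\lambda^{-1}(1+G/V_1)\le1.
\end{equation}
The box $\prod[\theta\lambda_m,2\theta\lambda_m]$ lies in $R_0\cap2M\theta\,\Omega$, and the mean of $\Delta$ over it is at most $G/(\theta^M\Pi)\le\lambda^{-1/2}\log\lambda$. So it contains a point $r$ with $\Delta(r)\le\frac14$. Taking $\rho=\frac12$ in (\ref{wbound}) gives $\|w_r\|_2^2\le\eta$. Thus Lemma \ref{circles} applies to the set $E$ of the $\eta K$ largest elements of $Y$. With $b_m$ as in that lemma, put
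\[
a_m=\min\{\log(1/b_m),\log(1/\eta)\}.
\]
Then $0\le a_m\le\log\lambda<\theta\lambda_m\le r_m$, and by (\ref{eta}),
\begin{equation}\label{asum}
a_1+\dots+a_M\ge\log(1/\eta)-O(1)\ge\log\lambda-G/V_1-O(1).
\end{equation}

Fix $m$, and let $\Omega_m$ be the face $t_m=0$ of $\Omega$. For $p\in\Omega_m$ let $\nu(p)$ be the least $\nu\ge0$ with $p\in\nu\Omega_m$, and set $\rho=\rho(p)=\frac12(1-\nu(p))$. Suppose that
\begin{equation}\label{range}
p\in(1-4M\theta)\Omega_m\quad\text{and}\quad0\le s\le a_m.
\end{equation}
Let $\tau=r+p$, and let $t=t(p,s)$ be $\tau$ with its $m$th coordinate changed to $s$. We have $\rho\ge2M\theta$, and
\[
\tau\in\bigl(2M\theta+\nu(p)\bigr)\Omega\subseteq(1-\rho)\Omega.
\]
As $s\le r_m$, the point $t$ also lies in $(1-\rho)\Omega$. By (\ref{wbound}) we can use Lemma \ref{gain} with $B=\rho^{-M}$. Since $\Delta\ge0$ and $b_m\le e^{-a_m}$, we find that
\begin{align*}
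\int_0^{a_m}\Delta\bigl(t(p,s)\bigr)\,ds&\ge a_m-\int_0^\infty\min\bigl\{1,20M\rho^{-M}e^{-\sigma/2}\bigr\}\,d\sigma\\
&=a_m-2M\log(1/\rho)-O(1).
\end{align*}
The part of $\Omega_m$ on which $\nu(p)\le x$ has volume $x^{M-1}V_m$. So the integral of $\log(1/\rho)$ over $\Omega_m$ is $O(V_m)$. Let $R_m$ be the set of points $t(p,s)$ subject to (\ref{range}). Integrating in $p$, and using $\theta a_m\ll1$ and (\ref{shape}), we get
\[
\int_{R_m}\Delta(t)\,dt\ge a_m(1-4M\theta)^{M-1}V_m-O(V_m)\ge a_mV_1-O(W).
\]

On $R_m$ the inequality $t_j<\theta\lambda_j$ holds for $j=m$ and for no other $j$. Thus $R_0,R_1,\dots,R_M$ are disjoint subsets of $\Omega$, and (\ref{asum}) gives
\[
\int_\Omega\Delta(t)\,dt\ge G+V_1(a_1+\dots+a_M)-O(W)\ge V_1\log\lambda-O(W).
\]
This is (\ref{goal}), and Theorem \ref{main} is proved. Corollary \ref{cor} is the case $V=\kappa^M/M!$, $V_1=\kappa^{M-1}/(M-1)!$, $W=\kappa^{M-1}$.

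\section{Proof of Theorem \ref{upper}}

Throughout this section $Y=\{0,1,\dots,K-1\}$ and
\[
R=K(1+1/\lambda_1),\qquad A=(1/R,\beta_2,\dots,\beta_M)^T,
\]
where $\beta=(\beta_2,\dots,\beta_M)$ is to be chosen. Note that $K<R\le2K$. Since $V/\lambda_1\le W$ and $V_1\le W$, it suffices to prove the upper bounds with the factor $R$ in place of $K$.

For $h\ge\kappa$ put
\[
T_h(\beta)=\int_{\Omega(h)}e^{|t|}\,\#\bigl\{0<|k|<K:\|(Ak)_m\|\le\tfrac12e^{-t_m}\text{ for every }m\bigr\}\,d\omega_1(t).
\]
If $U_m\ge1$ for each $m$, then the integral of $e^{|t|}$ over $\prod[0,\log U_m]$ with respect to $\omega_1$ is $U_1\cdots U_M$. Hence the contribution of $k$ to $T_h(\beta)$ equals $F_L(Ak)$ if $F_L(Ak)\le e^h$, and is at least $e^h$ otherwise. Consequently
\begin{equation}\label{equal}
S_L(A,Y)=T_h(\beta)\quad\text{if}\quad L_1\cdots L_M\le e^h\quad\text{or}\quad T_h(\beta)<e^h.
\end{equation}

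If $0<k<K$ and $\|k/R\|\le\frac12e^{-s}$, then $k$ or $R-k$ is at most $\frac12Re^{-s}$. Here $R-k\ge1+K/\lambda_1$. So each alternative has at most $\frac12Re^{-s}$ solutions, and the second has none unless $s\le\log\lambda_1$. Also $\beta\mapsto k\beta$ preserves $\mu$. It follows that
\begin{equation}\label{mean}
\begin{split}
\int T_h\,d\mu&\le R\,\omega_1\bigl(\Omega(h)\bigr)+R\,\omega_1\{t\in\Omega(h):t_1\le\log\lambda_1\}\\
&\le R\Bigl(V(h)+V_1(h)\log\lambda_1+O\bigl((h/\kappa)^{M-1}W\bigr)\Bigr).
\end{split}
\end{equation}
The error term accounts for the mass of $\omega_1$ on the coordinate hyperplanes, and is obtained from $\Omega(h)\subseteq(h/\kappa)\Omega$. Choose $\beta$ so that $T_h(\beta)$ does not exceed its mean. With $h=\kappa$, (\ref{equal}) and (\ref{mean}) settle case (i).

In general we take $h=\kappa+M\log\lambda_1+C$, so that $h/\kappa\le1+M+C$. If $C=C(M)$ is large enough, the first line of (\ref{mean}) gives
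\[
T_h(\beta)\le4K\lambda_1^M(2+M+C)^M<e^h.
\]
So (\ref{equal}) applies again. Moreover
\[
V(h)\le V+(h-\kappa)V_1(h),\qquad V_1(h)\le(h/\kappa)^{M-1}V_1,\qquad (h-\kappa)^2\ll\kappa.
\]
Inserting these in (\ref{mean}) proves (\ref{upper1}).

It remains to treat (ii) and (iii). If $M=1$ and $L_1\le K$ we are in case (i). If $M=1$ and $L_1>K$ we use $F_L\le F$ and the computation (\ref{example}) below. So let $M\ge2$, and fix $\beta$ satisfying (\ref{little}). For $M=2$ we can take $\beta_2=\sqrt2$. By the transference theorem \cite[Theorem 2.2]{LV}, there is a constant $0<c\le1$ such that
\begin{equation}\label{dual}
k\prod_{m=2}^M\|k\beta_m\|\ge c\quad\text{and}\quad\|\ell\cdot\beta\|\prod_{m=2}^M(|\ell_m|+1)\ge c
\end{equation}
for all $k\ge1$ and all nonzero $\ell\in\Z^{M-1}$. Implied constants may now depend on $c$.

\begin{lemma}\label{window}
For $H\ge\frac12$, $z\in\R$ and $t\in[0,\infty)^{M-1}$, we have
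\[
\sum_{k\in\Z}\Lambda\Bigl(\frac{k-z}H\Bigr)\p_t(k\beta)\le H+O(e^{|t|}).
\]
\end{lemma}

\begin{proof}
By Poisson summation,
\[
\Bigl|\sum_k\Lambda\Bigl(\frac{k-z}H\Bigr)e(kx)\Bigr|\le H\sum_{j\in\Z}\widehat\Lambda\bigl(H(x+j)\bigr).
\]
This is at most $H+1$ when $x=0$, and is always $\ll f(\|x\|)$, where $f(u)=\min\{H,H^{-1}u^{-2}\}$. After expanding $\p_t$ in its Fourier series, we need only show that
\[
\sum_{\ell\ne0}\widehat\p_t(\ell)f(\|\ell\cdot\beta\|)\ll e^{|t|}.
\]
For a vector $i$ of nonnegative integers let $B_i$ be the set of $\ell$ with $|\ell_m|\le2^{i_m}e^{t_m}$ for every $m$. Each $\ell$ lies in some $B_i$ for which $\widehat\p_t(\ell)\ll4^{-|i|}$. By (\ref{dual}) the points $\ell\cdot\beta$ with $\ell\in B_i$, which include $0$, are $\delta$-separated in $\T$ with $\delta^{-1}\ll2^{|i|}e^{|t|}$. Hence
\[
\sum_{\ell\in B_i,\ \ell\ne0}f(\|\ell\cdot\beta\|)\le2\sum_{j\ge1}f(j\delta)\le\frac2\delta\int_0^\infty f(u)\,du=\frac4\delta.
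\]
Multiply by $4^{-|i|}$ and sum over $i$.
\end{proof}

Write $\Phi(k)=\prod_{m=2}^M\min\{L_m,(2\|k\beta_m\|)^{-1}\}$, and let $1\le P\le4K$. If $1\le k\le P$ and $\p_t(k\beta)\ne0$, then $e^{|t|}\le P/c$ by (\ref{dual}). So (\ref{sandwich}) gives $\Phi(k)\le\int_\Theta\p_t(k\beta)\,d\omega_1(t)$, where
\[
\Theta=\{(t_2,\dots,t_M):0\le t_m\le\log2L_m,\ |t|\le\log(P/c)\}.
\]
On $\Theta$ we have $t_m\ll\lambda_m$. Also $\Theta$ differs from the face $t_1=0$ of $\Omega(\log P)$ by at most $M$ slabs of bounded thickness. Therefore
\[
\omega_1(\Theta)\le V_1(\log P)+O(W/\lambda_1),\qquad\int_\Theta e^{|t|}\,d\omega_1(t)\ll PW/\lambda_1,
\]
where in the second estimate we integrate first in $t_M$. Now Lemma \ref{window} shows that
\begin{equation}\label{win2}
\sum_{1\le k\le P}\Lambda\Bigl(\frac{k-z}H\Bigr)\Phi(k)\le HV_1(\log P)+O(PW/\lambda_1)\qquad(\tfrac12\le H\le2P).
\end{equation}
The choice $z=0$, $H=2P$ yields
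\begin{equation}\label{win3}
\sum_{1\le k\le P}\Phi(k)\ll PW.
\end{equation}

We have $S_L(A,Y)\le S_1+S_2$, where
\[
S_1=\sum_{k=1}^{K-1}\min\Bigl\{2L_1,\frac Rk\Bigr\}\Phi(k),\qquad S_2=\sum_{k=1}^{K-1}\frac R{R-k}\,\Phi(k).
\]
In both sums we use the fact that, for $0<u_0\le u\le R$,
\begin{equation}\label{recip}
\frac1u=\int_{u/2}^\infty\Lambda\Bigl(\frac{u-H}H\Bigr)\frac{dH}{H^2}\le\frac1R+\int_{u_0/2}^R\Lambda\Bigl(\frac{u-H}H\Bigr)\frac{dH}{H^2}.
\end{equation}
By (\ref{win3}) the term $1/R$ contributes $O(KW)$ each time.

Let $P_0=Ke^{-\lambda_1}\ge1$. The minimum in $S_1$ is at most $2e^{\lambda_1}$, so the terms with $k\le P_0$ contribute $O(KW)$, again by (\ref{win3}). To the other terms we apply (\ref{recip}) with $u=k$ and $u_0=P_0$, and then (\ref{win2}) with $z=H$ and $P=2H$. Substituting $2H=Ke^{-s}$, we obtain
\[
S_1\le R\int_0^{\lambda_1}V_1(\kappa-s)\,ds+O(KW)=RV+O(KW).
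\]
For $S_2$ we take $u=R-k$ and $u_0=K/\lambda_1$, and then $z=R-H$ and $P=K$. This gives
\[
S_2\le R\int_{K/(2\lambda_1)}^R\Bigl(\frac{V_1}H+O\Bigl(\frac{KW}{\lambda_1H^2}\Bigr)\Bigr)dH+O(KW)=RV_1\log\lambda_1+O(KW).
\]
These two bounds and Theorem \ref{main} establish (\ref{upper2}) in cases (ii) and (iii).

\section{Proof of Theorem \ref{one}}

For the upper bound take $\alpha=1/R$, where $R=K(1+1/\kappa)$. Then
\begin{equation}\label{example}
\begin{split}
\sum_{k=1}^{K-1}\frac1{\|k\alpha\|}&=R\sum_{1\le k\le R/2}\frac1k+R\sum_{R/2<k<K}\frac1{R-k}\\
&=R\Bigl(\log\frac R2+\gamma+\log\frac R{2(R-K)}+O\Bigl(\frac\kappa K\Bigr)\Bigr)\\
&=K\Bigl(\kappa+\log\kappa+1+\gamma-\log4+O\Bigl(\frac{\log\kappa}\kappa\Bigr)\Bigr).
\end{split}
\end{equation}

For the lower bound let $A$ and $Y$ be arbitrary, with $K$ large, and use the notation of Lemma \ref{arcs}. Put $J=\lfloor K/\kappa^2\rfloor$ and $x_0=(J+1)/K$. By (\ref{super}) we can define $\ep\ge0$ by
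\[
\max_{1\le j\le J}\frac{\delta_j}j=\frac1{(1+\ep)K}.
\]
Lemma \ref{arcs} then gives
\begin{equation}\label{small}
\sum_{k\le J}\frac1{d_k}\ge(1+\ep)KH_J,\qquad\text{where }H_J=\sum_{k\le J}\frac1k.
\end{equation}
If the maximum is attained at $j$, then by (\ref{super}),
\[
\delta_{K-1-k}\ge\Bigl\lfloor\frac{K-1-k}j\Bigr\rfloor\delta_j\ge\frac{K-k-J}{(1+\ep)K}.
\]
Write $\ep'=\ep+x_0$. The second inequality of Lemma \ref{arcs} now shows that $2d_k\le\ep'+k/K$, while the first shows that $d_k\le k/K$. Hence
\begin{equation}\label{large}
\frac1K\sum_{J<k<K}\frac1{d_k}\ge\int_{x_0}^1\max\Bigl\{\frac1x,\frac2{x+\ep'}\Bigr\}\,dx\ge\log\frac1{x_0}-\log4\ep'.
\end{equation}
The last step is trivial if $\ep'>1$, and otherwise follows on splitting the integral at $x=\ep'$.

We have $H_J+\log(1/x_0)=\kappa+\gamma+O(1/J)$ and $x_0H_J\ll1/\kappa$. So (\ref{small}) and (\ref{large}) give
\[
K^{-1}S(A,Y)\ge\kappa+\gamma-\log4+\bigl(\ep'H_J-\log\ep'\bigr)-O(1/\kappa).
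\]
For every $\ep'>0$ the expression in parentheses is at least
\[
1+\log H_J=1+\log\kappa+O\Bigl(\frac{\log\kappa}\kappa\Bigr).
\]
This matches (\ref{example}) and proves the theorem.

\section{Proof of Theorem \ref{box}}

As in \cite{BHV}, we count lattice points in convex bodies. The next lemma improves the bound of Minkowski and van der Corput by a factor of almost $2$ for each short lattice vector after the first.

\begin{lemma}\label{lattice}
Let $\Gamma\subseteq\R^d$ be a lattice of determinant $1$, and let $C$ be a compact convex body symmetric about $0$. Suppose that $\Gamma\cap\ep C$ contains $j\ge1$ linearly independent vectors, where $j\ep<1$. Then
\[
|\Gamma\cap C|\ge2^{j-d}(1-j\ep)^d\Vol C.
\]
\end{lemma}

\begin{proof}
Let $U$ be the span of the $j$ vectors. The lattice $\Gamma\cap U$ has a fundamental domain $Q\subseteq U\cap j\ep C$. Normalize Lebesgue measure on $U$ so that $Q$ has measure $1$, and extend it by translation to a measure $\sigma$ supported on $\Gamma+U$. For Borel sets $B$ we then have
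\[
\sigma(B)=\int_Q|\Gamma\cap(B-q)|\,d\sigma(q).
\]
Let $C'=(1-j\ep)C$. The formula shows that $\sigma(C')\le|\Gamma\cap C|$. It also shows that the mean of $\sigma(B+z)$ over $z\in\R^d/\Gamma$ is $\Vol B$. So there is a point $z$ with $\sigma(\frac12C'+z)\ge2^{-d}\Vol C'$.

Let $B_0,B_1,\dots$ be the nonempty sections of $\frac12C'+z$ by the cosets of $U$ in $\Gamma+U$, with $B_0$ of the largest measure. The difference sets $B_i-B_0$ lie in $C'$ and in distinct cosets. By the Brunn--Minkowski inequality $\sigma(B_i-B_0)\ge2^j\sigma(B_i)$. Summing over $i$ gives $\sigma(C')\ge2^{j-d}\Vol C'$.
\end{proof}

Write $P_j=K_jK_{j+1}\cdots K_N$. Fix $0<\ep<1/N$, put $T=\ep^{-N-1}$, and let $K_N$ be large in terms of $\ep$ and $N$. In what follows implied constants may depend on $N$.

Given $\alpha$, and $\delta$ with $T/P_j\le\delta<\frac12$, consider
\[
\Gamma=\{(\alpha\cdot\xi-p,\xi):p\in\Z,\ \xi\in\Z^N\},\qquad C=[-\delta,\delta]\times\prod_{n=1}^N[-K_n,K_n].
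\]
For any set $I$ of $N-j+1$ indices we have $\delta\prod_{n\in I}K_n\ge T$. By Minkowski's theorem, $\Gamma\cap\ep C$ contains a nonzero point with $\xi$ supported on $I$, and necessarily $\xi\ne0$. The span of all these vectors $\xi$ meets every coordinate subspace of dimension $N-j+1$ nontrivially. As every subspace of $\R^N$ has a complementary coordinate subspace, the span has dimension at least $j$. So Lemma \ref{lattice} gives
\[
Z(\delta):=\#\{\xi\in X:\xi\ne0,\ \|\alpha\cdot\xi\|\le\delta\}\ge2^j(1-N\ep)^{N+1}\delta P_1-1.
\]
We use this on $[T/P_j,T/P_{j+1}]$ for $j<N$, and on $[T/K_N,\frac12)$ for $j=N$. The result is
\begin{align*}
\sum_{\xi\in X,\ \xi\ne0}\frac1{2\|\alpha\cdot\xi\|}&\ge\frac12\int_0^{1/2}\frac{Z(\delta)}{\delta^2}\,d\delta\\
&\ge(1-N\ep)^{N+1}P_1\sum_{j=1}^N2^{j-1}\log K_j-O_\ep(P_1).
\end{align*}

In the other direction put $Q_j=\lceil(1+\ep)K_j\rceil$ and $\alpha_j=(Q_j\cdots Q_N)^{-1}$, with $\alpha_{N+1}=1$. Since $K_i\alpha_i\le\alpha_{i+1}-\alpha_i$, we have
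\[
\sum_{i\le j}K_i\alpha_i\le(K_j+1)\alpha_j\le(1-\ep/3)\alpha_{j+1}.
\]
So if $\xi_j$ is the last nonzero coordinate of $\xi\in X$, then
\[
(|\xi_j|-1+\ep/3)\alpha_j\le|\alpha\cdot\xi|\le1-\ep/3.
\]
In particular $\|\alpha\cdot\xi\|^{-1}\le|\alpha\cdot\xi|^{-1}+3/\ep$, and therefore
\begin{align*}
\sum_{\xi\in X,\ \xi\ne0}\frac1{2\|\alpha\cdot\xi\|}
&\le\sum_{j=1}^N\ \prod_{i<j}(2K_i+1)\prod_{i\ge j}Q_i\ \sum_{k=1}^{K_j}\frac1{k-1+\ep/3}+O_\ep(P_1)\\
&\le\bigl(1+O(\ep)\bigr)P_1\sum_{j=1}^N2^{j-1}\log K_j+O_\ep(P_1).
\end{align*}
Theorem \ref{box} follows on letting $K_N\to\infty$ and then $\ep\to0$.

\end{document}
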